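\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of R\"omer's bounds for Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of R\"omer's theorem on Herzog's conjecture about
the linear strand of a $k$-th syzygy module. For first syzygy modules
the bound is the size of a diagonal matrix, obtained by evaluating one
Koszul cycle at general points. For $\ZZ^n$-graded modules and
arbitrary $k$ it is obtained by counting chains of multidegrees.
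\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $K$ is an arbitrary field, $S=K[x_1,\ldots,x_n]$ is standard
graded with maximal ideal $\mm=(x_1,\ldots,x_n)$, and $M\neq 0$ is a
finitely generated graded $S$-module. We write $d$ for the least integer
with $M_d\neq 0$. The ranks in the linear strand of the minimal free
resolution of $M$ are
$$
\beta_i^{lin}(M)=\dim_K\Tor_i(M,K)_{i+d}.
$$
We call $M$ a \emph{$k$-th syzygy module} if there is an exact sequence
\begin{equation}\label{syz}
0\to M\to G_{k-1}\to\cdots\to G_0\to N\to 0
\end{equation}
of $S$-modules in which the $G_j$ are free of finite rank. The sequence
need not be minimal or graded, and for $k=0$ there is no condition.
Herzog \cite{HE} proposed the following bound.

\begin{Conjecture}
If $M$ is a $k$-th syzygy module and $\beta_p^{lin}(M)\neq 0$, then for
$0\leq i\leq p$
\begin{equation}\label{bound}
\beta_i^{lin}(M)\geq\binom{p+k}{i+k}.
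\end{equation}
\end{Conjecture}

Herzog settled the case $k=0$. The case $k=1$, $i=0$ goes back to Green
\cite{GR} (compare Eisenbud and Koh \cite{EIKO}), and Reiner and Welker
\cite{REWE} treated $k=1$ for monomial ideals. The main result of R\"omer
\cite[Corollaries 2.12 and 3.4]{RO} includes all of these.

\begin{Main}[R\"omer]
Let $M$ be a $k$-th syzygy module with $\beta_p^{lin}(M)\neq 0$, and let
$0\leq i\leq p$. Then \eqref{bound} holds in each of the following cases:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $k\leq 1$;
\item $i=p-1$;
\item $M$ is $\ZZ^n$-graded.
\end{enumerate}
\end{Main}

Some restriction is necessary: in characteristic $0$, McCullough
\cite{MC} gave counterexamples to \eqref{bound} for all $p=k\geq 2$ and
$i\leq p-2$.

The proof for $k=1$ in \cite{RO} uses two monomial orders and a recursive
construction to select contractions of a Koszul cycle with independent
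initial terms. Parts (ii) and (iii) are proved there by a series of
inductions in which cycles are repeatedly altered by boundaries. Brun and
R\"omer \cite{BRRO} later deduced (iii) from a more general theorem on
$\Tor$ of two $\ZZ^n$-graded modules, which extends work of Charalambous
\cite{CH}. Their proof is an induction over a system of long exact
sequences indexed by the subsets of the variables.

Here we prove the whole theorem directly, using only basic facts about
Koszul complexes and minimal resolutions. Section 1 contains two short
lemmas. In Section 2 we view a Koszul $p$-cycle of a first syzygy module
as a function of $p+1$ points which vanishes when two of them coincide;
this gives (i). Part (ii) comes from one column of the minimal
resolution. In Section 3 the same observation about columns, followed by
a count of chains, gives (iii). The independent results of
\cite[Section 4]{RO} on ideals with a linear resolution are not discussed.

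Several of the ideas have earlier sources. Contractions of a cycle are the
basic tool of \cite{RO}, and evaluation of a cycle at general points is
the idea behind Green's vanishing theorem \cite[Section 3.a]{GR}. The
test for linear independence in Lemma \ref{diagonal} and the counting of
chains are familiar from extremal set theory; see Lov\'asz \cite{LO} and
Lubell \cite{LU}. Lemma \ref{column} is the elementary linear case of the
order ideal theorem of Evans and Griffith (see \cite{EVGR}), and we give
the standard direct argument for it. What we contribute is the way these
ideas are combined in Theorems \ref{first} and \ref{multi}.

\section{Preliminaries on cycles and polynomial maps}
Let $V=K^n$, with standard basis $\varepsilon_1,\ldots,\varepsilon_n$.
We identify an element $\sum m_{j_1\ldots j_i}\,e_{j_1}\wedge\cdots\wedge
e_{j_i}$ (where $j_1<\cdots<j_i$) of the Koszul complex of
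$x_1,\ldots,x_n$ on $M$ with the alternating $K$-multilinear map
$z\colon V^i\to M$ given by
$z(\varepsilon_{j_1},\ldots,\varepsilon_{j_i})=m_{j_1\ldots j_i}$.
The differential is zero for $i=0$, and for $i\geq 1$ it reads
\begin{equation}\label{diff}
(\partial z)(v_2,\ldots,v_i)=\sum_{j=1}^n x_j\,z(\varepsilon_j,v_2,\ldots,v_i).
\end{equation}
Let $Z_i$ be the space of cycles $z\colon V^i\to M$ with values in $M_d$.
For a map $f$ of several arguments and a tuple $w$, we write $f(-,w)$ for
the map obtained by inserting $w$ in the last places.

\begin{Lemma}\label{cycles}
We have $\dim_K Z_i=\beta_i^{lin}(M)$. If $z\in Z_p$, $0\leq i\leq p$
and $w\in V^{p-i}$, then $z(-,w)\in Z_i$.
\end{Lemma}
\begin{proof}
The Koszul complex computes $\Tor(M,K)$, and $Z_i$ consists of its
$i$-cycles of internal degree $i+d$. The boundaries among them come from
maps with values in $M_{d-1}=0$. Hence $Z_i\cong\Tor_i(M,K)_{i+d}$. The
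second claim is immediate from \eqref{diff}.
\end{proof}

\begin{Lemma}\label{diagonal}
Let $K$ be infinite, and let $\Phi\colon V^m\to K^r$ be a nonzero
polynomial map which vanishes whenever two of its $m$ arguments are
equal. Then for $0\leq s\leq m$ the maps $\Phi(-,w)\colon V^s\to K^r$
with $w\in V^{m-s}$ span a space of dimension at least $\binom{m}{s}$.
\end{Lemma}
\begin{proof}
Let $f$ be a nonzero component of $\Phi$. The product of the polynomials
$f(v_{\sigma(1)},\ldots,v_{\sigma(m)})$ over all permutations $\sigma$ is
nonzero. As $K$ is infinite, there are $u_1,\ldots,u_m\in V$ such that
$\Phi$ is nonzero at every rearrangement of $(u_1,\ldots,u_m)$.

For $I\subseteq\{1,\ldots,m\}$ let $I^c$ be the complement and let
$u_I=(u_j)_{j\in I}$, in increasing order of $j$. If $|I|=|J|=s$, then
$$
\Phi(u_I,u_{J^c})\neq 0\quad\Longleftrightarrow\quad I=J,
$$
since for $I\neq J$ the sets $I$ and $J^c$ meet and an argument is
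repeated. So the $\binom{m}{s}$ maps $\Phi(-,u_{J^c})$ are linearly
independent.
\end{proof}

\section{The bounds for graded modules}
We begin with part (i) of the theorem.

\begin{Theorem}\label{first}
Let $M$ be a $k$-th syzygy module with $k\leq 1$ and
$\beta_p^{lin}(M)\neq 0$. Then $\beta_i^{lin}(M)\geq\binom{p+k}{i+k}$
for $0\leq i\leq p$.
\end{Theorem}
\begin{proof}
Extending $K$ preserves the Betti numbers and the exactness of
\eqref{syz}, so we may assume that $K$ is infinite. Choose
$0\neq z\in Z_p$. By Lemma \ref{cycles} it suffices to show that the maps
$z(-,w)$ with $w\in V^{p-i}$ span a space of dimension at least
$\binom{p+k}{i+k}$. For $k=0$ this is Lemma \ref{diagonal}, applied to
$z\colon V^p\to M_d$ with $s=i$.

For $k=1$ we have $M\subseteq S^r$ for some $r$, so the elements of $M$
are polynomial maps $V\to K^r$. Thus
$$
\Phi(v_0,v_1,\ldots,v_p)=z(v_1,\ldots,v_p)(v_0)
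$$
is a nonzero polynomial map $V^{p+1}\to K^r$, alternating in
$v_1,\ldots,v_p$. If $p\geq 1$, then $v=\sum_j x_j(v)\varepsilon_j$ and
\eqref{diff} give
$$
\Phi(v,v,v_2,\ldots,v_p)=(\partial z)(v_2,\ldots,v_p)(v)=0.
$$
Hence $\Phi$ vanishes whenever any two of its $p+1$ arguments are equal.
By Lemma \ref{diagonal} with $s=i+1$, the maps $\Phi(-,w)$ with
$w\in V^{p-i}$ span a space of dimension at least $\binom{p+1}{i+1}$.
Every linear relation among the $z(-,w)$ also holds among the
$\Phi(-,w)$, so the same bound is valid for the $z(-,w)$.
\end{proof}

For the other two parts let $(F_\bullet,\delta)$ be the minimal graded
free resolution of $M$, with fixed homogeneous bases. By minimality the
basis elements of $F_i$ have degree at least $i+d$, and exactly
$\beta_i^{lin}(M)$ of them have degree $i+d$. If $g$ is one of the latter
and $i\geq 1$, it follows that
\begin{equation}\label{col}
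\delta(g)=l_1g_1+\cdots+l_bg_b,\qquad b=\beta_{i-1}^{lin}(M),
\end{equation}
where $g_1,\ldots,g_b$ are the basis elements of $F_{i-1}$ of degree
$i-1+d$ and $l_1,\ldots,l_b\in S_1$.

\begin{Lemma}\label{column}
If $M$ is a $k$-th syzygy module, then the linear forms in \eqref{col}
span a space of dimension at least $i+k$.
\end{Lemma}
\begin{proof}
Let $c$ be this dimension and $P=(l_1,\ldots,l_b)$. The class of $g$ is a
cycle of $F_\bullet/PF_\bullet$. It is not a boundary, because
$\delta(F_{i+1})+PF_i\subseteq\mm F_i$ and $g\notin\mm F_i$. Since
$i\geq 1$, dimension shifting along \eqref{syz} gives
$$
\Tor_{i+k}(N,S/P)\cong\Tor_i(M,S/P)\neq 0.
$$
But $S/P$ is resolved by a Koszul complex of length $c$. So $c\geq i+k$.
\end{proof}

Taking $i=p$ and using $b\geq c$, we obtain part (ii).

\begin{Corollary}\label{second}
Let $M$ be a $k$-th syzygy module with $\beta_p^{lin}(M)\neq 0$ and
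$p\geq 1$. Then $\beta_{p-1}^{lin}(M)\geq p+k$. \qed
\end{Corollary}

\section{The bounds for $\ZZ^n$-graded modules}
Now give $x_j$ the multidegree $\varepsilon_j\in\ZZ^n$. A $\ZZ^n$-graded
module is regarded as a graded module through the total degree
$|a|=a_1+\cdots+a_n$. The next result is part (iii).

\begin{Theorem}\label{multi}
Let $M$ be a $\ZZ^n$-graded $k$-th syzygy module with
$\beta_p^{lin}(M)\neq 0$. Then $\beta_i^{lin}(M)\geq\binom{p+k}{i+k}$
for $0\leq i\leq p$.
\end{Theorem}
\begin{proof}
Choose $F_\bullet$ and its bases $\ZZ^n$-homogeneous. Let
$D_q\subset\ZZ^n$ be the set of multidegrees of the basis elements of
$F_q$ of total degree $q+d$, so that $|D_q|\leq\beta_q^{lin}(M)$. Each
nonzero $l_t$ in \eqref{col} is now a scalar multiple of a variable
$x_j$, and then $\deg g_t=\deg g-\varepsilon_j$. Hence Lemma
\ref{column} shows, for $q\geq 1$:
\begin{equation}\label{step}
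\text{if $a\in D_q$, then $a-\varepsilon_j\in D_{q-1}$ for at least
$q+k$ indices $j$.}
\end{equation}

Fix $a\in D_p$ and consider the chains
$a=a^{(p)},a^{(p-1)},\ldots,a^{(i)}$ with $a^{(q)}\in D_q$ in which each
step subtracts some $\varepsilon_j$. By \eqref{step} there are at least
$(p+k)!/(i+k)!$ of them. The difference $a-a^{(i)}$ determines the $p-i$
steps up to their order, so at most $(p-i)!$ chains end at any one point
of $D_i$. Therefore
\[
\beta_i^{lin}(M)\geq|D_i|\geq\frac{(p+k)!}{(i+k)!\,(p-i)!}
=\binom{p+k}{i+k}.\qedhere
\]
\end{proof}

Property \eqref{step} also follows from \cite[Lemma 3.1]{RO}. The count
in \cite{RO} is a count of subsets, so cycles have to be chosen there in
such a way that no index $j$ is used twice. Repeated indices do no harm
in the count above, and this is why the multidegrees alone suffice.

We close with the other forms in which the theorem appears in \cite{RO}.
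By a theorem of Auslander and Bridger \cite{AUBR} (see also \cite{EVGR}),
a finitely generated $S$-module $M$ is a $k$-th syzygy module if and only
if it satisfies Serre's condition $\mathcal{S}_k$, that is,
$\depth M_Q\geq\min(k,\dim S_Q)$ for every prime ideal $Q$. Since we
imposed nothing on \eqref{syz} beyond exactness and freeness, this
translates our results directly into \cite[Corollaries 2.14 and 3.6]{RO}.

\begin{Corollary}
Suppose that $M$ satisfies $\mathcal{S}_k$ and $\beta_p^{lin}(M)\neq 0$,
and let $0\leq i\leq p$. Then \eqref{bound} holds if $k\leq 1$, if
$i=p-1$, or if $M$ is $\ZZ^n$-graded. \qed
\end{Corollary}

\begin{Remark}
Let $N$ be a finitely generated graded module, and let $M\neq 0$ be the
$k$-th syzygy module in its minimal resolution. The numbers denoted
$\beta_{i+k}^{k,lin}(N)$ in \cite{RO} are equal to $\beta_i^{lin}(M)$.
Thus Theorem \ref{first}, Corollary \ref{second} and Theorem \ref{multi}
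also give Theorem 2.11, Corollary 2.6 and Theorem 3.3 of \cite{RO},
respectively. For $N=S/(x_1,\ldots,x_{p+k})$ equality holds in
\eqref{bound} for all $i$.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{AUBR}
M. Auslander and M. Bridger, Stable module theory,
\emph{Mem. Amer. Math. Soc.} \textbf{94} (1969).
\bibitem{BRRO}
M. Brun and T. R\"omer, Betti numbers of $\ZZ^n$-graded modules,
\emph{Comm. Algebra} \textbf{32} (2004), 4589--4599; arXiv:math/0303349.
\bibitem{CH}
H. Charalambous, Betti numbers of multigraded modules,
\emph{J. Algebra} \textbf{137} (1991), 491--500.
\bibitem{EIKO}
D. Eisenbud and J. Koh, Some linear syzygy conjectures,
\emph{Adv. Math.} \textbf{90} (1991), 47--76.
\bibitem{EVGR}
E. G. Evans and P. Griffith, Syzygies,
\emph{London Math. Soc. Lecture Note Series} \textbf{106},
Cambridge Univ. Press, Cambridge, 1985.
\bibitem{GR}
M. Green, Koszul cohomology and the geometry of projective varieties,
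\emph{J. Differential Geom.} \textbf{19} (1984), 125--171.
\bibitem{HE}
J. Herzog, The linear strand of a graded free resolution,
unpublished notes (1998), as cited in \cite{RO}.
\bibitem{LO}
L. Lov\'asz, Flats in matroids and geometric graphs, in:
\emph{Combinatorial Surveys}, Academic Press, London, 1977, 45--86.
\bibitem{LU}
D. Lubell, A short proof of Sperner's lemma,
\emph{J. Combin. Theory} \textbf{1} (1966), 299.
\bibitem{MC}
J. McCullough, Stillman's question for exterior algebras and Herzog's
conjecture on Betti numbers of syzygy modules, arXiv:1307.8162.
\bibitem{REWE}
V. Reiner and V. Welker, Linear syzygies of Stanley--Reisner ideals,
\emph{Math. Scand.} \textbf{89} (2001), 117--132.
\bibitem{RO}
T. R\"omer, Bounds for Betti numbers,
\emph{J. Algebra} \textbf{249} (2002), 20--37; arXiv:math/0008041.
Statement numbers refer to the arXiv version.
\end{thebibliography}

\end{document}
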